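\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bld}[1]{\mathbf{#1}}
\newcommand{\bx}{\boxtimes}
\newcommand{\op}{\mathrm{op}}
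\newcommand{\As}{\mathrm{As}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\PrL}{\mathrm{Pr}^{L}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Coalg}{Coalg}
\DeclareMathOperator{\CCoalg}{CCoalg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\begin{document}
\title{Diagram spaces and the rectification of coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every presentably symmetric monoidal $\infty$-category is presented by a symmetric monoidal model category of diagram spaces in which strict comonoids model all $A_\infty$ coalgebras and strictly cocommutative comonoids model all $E_\infty$ coalgebras. In particular there is such a model for spectra, although the standard models are known to fail.

The same model rectifies monoids, commutative monoids, bimonoids, commutative bimonoids, and cocommutative bimonoids. A variant rectifies the coalgebras over any prescribed set of simplicial operads, with no cofibrancy or freeness assumption on the operads.
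\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the passage from homotopy coherent coalgebras to strict ones. We first describe the problem and its solution for comonoids, and then turn to bimonoids and general operads. Throughout, $\cS$ is the category of simplicial sets and $\cC$ is a presentably symmetric monoidal $\infty$-category, for instance that of spectra or of modules over an $E_\infty$ ring spectrum.

\subsection{Comonoids and coherent coalgebras}
We write $\Coalg(\cC)$ and $\CCoalg(\cC)$ for the $\infty$-categories of counital $A_\infty$ and $E_\infty$ coalgebras in $\cC$. For an ordinary symmetric monoidal category the same symbols denote strict comonoids and strictly cocommutative comonoids. Suppose that $\cC$ is presented by a symmetric monoidal model category $\cM$, with subcategory of cofibrant objects $\cM^c$. Inverting the weak equivalences gives comparison functors
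\[
\Coalg(\cM^c)[W^{-1}]\to\Coalg(\cC),\qquad
\CCoalg(\cM^c)[W^{-1}]\to\CCoalg(\cC).
\]

The corresponding functors for algebras are equivalences in the usual models of spectra, and this is a main reason for using these models. For coalgebras the situation is very different. P\'eroux and Shipley \cite{PS} proved that every comonoid in symmetric spectra, orthogonal spectra, $\Gamma$-spaces, $\mathcal W$-spaces, or $S$-modules is cocommutative, and P\'eroux \cite{Per} deduced that rectification fails there. This leaves open whether \emph{any} monoidal model category of spectra has the correct comonoids, or whether there is a general obstruction like the one found by Lewis \cite{Lewis}. Our first result settles the question, for all $\cC$.

\begin{theorem}\label{thm:comonoids}
There is a small simplicial permutative category $\cK$ and a combinatorial simplicial symmetric monoidal model structure on the diagram category $(\cS^{\cK},\bx)$ with the following properties.
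\begin{enumerate}[(i)]
\item The cofibrations are the monomorphisms, and $\cS^{\cK}$ presents $\cC$ as a symmetric monoidal $\infty$-category.
\item The categories $\Coalg(\cS^{\cK})$ and $\CCoalg(\cS^{\cK})$ are combinatorial symmetric monoidal model categories, with cofibrations and weak equivalences created in $\cS^{\cK}$.
\item The comparison functors are symmetric monoidal equivalences
\[
\Coalg(\cS^{\cK})[W^{-1}]\simeq\Coalg(\cC),\qquad
\CCoalg(\cS^{\cK})[W^{-1}]\simeq\CCoalg(\cC).
\]
\end{enumerate}
\end{theorem}

\begin{example}
The Spanier--Whitehead dual of the matrix ring spectrum $M_2(\mathbb S)$ is an $A_\infty$ coalgebra whose $\pi_0$ is not cocommutative. It is therefore not represented by a comonoid in any of the five categories listed above. By the theorem it is represented by a comonoid in $\cS^{\cK}$.
\end{example}

\subsection{Monoids and bimonoids}
The good behavior of coalgebras is not obtained at the expense of algebras. Write $\Alg$ and $\CAlg$ for associative and commutative algebras, so that $\Alg\circ\Coalg$ stands for bialgebras.

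\begin{theorem}\label{thm:bimonoids}
The model in Theorem~\ref{thm:comonoids} can be chosen so that, for $T$ any of
\[
\Alg,\quad \CAlg,\quad \Alg\circ\Coalg,\quad \CAlg\circ\Coalg,\quad \Alg\circ\CCoalg,
\]
the category $T(\cS^{\cK})$ has a combinatorial model structure with weak equivalences created in $\cS^{\cK}$, and $T(\cS^{\cK})[W^{-1}]\to T(\cC)$ is an equivalence.
\end{theorem}

The one combination missing from this list, that of bimonoids which are both commutative and cocommutative, cannot be rectified in general; see Remark~\ref{rem:bicommutative}.

\subsection{Coalgebras over operads}
The closest earlier positive result known to us is due to Petersen, Roca i Lucio, and Yalin \cite{PRY}. They rectify coalgebras in chain complexes over a field when the operad is cofibrant, and they suggest that cofibrant operads may be the most one can hope for. If the model is allowed to vary, then no condition on the operad or on $\cC$ is needed.

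\begin{theorem}\label{thm:operads}
Let $\cQ$ be a set of colored simplicial operads. Then $\cC$ is presented by a left proper combinatorial simplicial symmetric monoidal model category $\cM$ such that
\[
\Coalg_Q(\cM^c)[W^{-1}]\to\Coalg_Q(\cC)
\]
is an equivalence for every $Q$ in $\cQ$.
\end{theorem}

For example, one $\cM$ serves for all countable operads. In this generality we do not claim a model structure on $\Coalg_Q(\cM)$. Our models are built by a transfinite process and depend on choices, so our theorems do not recover statements about a prescribed model such as those of \cite{PRY}.

\subsection{Index categories}
The method comes from the work of Sagave and Schlichtkrull \cite{SS}. They make $E_\infty$ spaces strictly commutative by passing to diagrams on the category $\cI$ of finite sets and injections, with the convolution product and with weak equivalences detected by a homotopy colimit. Two properties of the comma categories of the concatenation functor drive their argument. The first makes convolution homotopically meaningful. The second makes symmetric groups act freely on the powers of a positive object, following an idea of J.~Smith. Nikolaus and Sagave \cite{NS} used $\cI$-diagrams to present an arbitrary $\cC$ by a model category suited to algebras, and Sagave and Schwede \cite{SaSch} showed that convolution of $\cI$-spaces preserves all weak equivalences.

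The category $\cI$ is the symmetric monoidal envelope of the operad for pointed objects. Thus $\cI$-spaces are freely generated by a single coalgebra of a very simple kind, namely an object with a counit. We replace $\cI$ by the envelopes of other operads, in a relative form that adjoins a new strict coalgebra \emph{under a given one}. The mapping spaces of the new index category are given by a formula without quotients. For this reason its strict universal property is also a homotopical one. Iterating the construction, we realize every attachment of a cell to a coherent coalgebra by a strict map. The final localization step is that of Dugger \cite{Dugger}.

To obtain Theorems~\ref{thm:comonoids} and~\ref{thm:bimonoids} we show that versions of the two properties from \cite{SS}, here called flatness and positivity, survive the iteration.

\subsection{Organization}
Section~\ref{sec:prelim} fixes conventions. In Section~\ref{sec:main} we state the general theorem and derive the results above from it, referring forward for the technical input. Sections~\ref{sec:flat}--\ref{sec:saturation} prove the general theorem, and Section~\ref{sec:commutative} treats commutative monoids. The combinatorics needed for the associative operad is in Appendix~\ref{app:shuffles}.

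\section{Preliminaries on diagram spaces and coalgebras}\label{sec:prelim}
An \emph{index category} is a small simplicially enriched permutative category $(\cK,\sqcup,0)$. Functors between index categories are simplicial and strict symmetric monoidal. Elsewhere, \emph{monoidal} functor means strong symmetric monoidal functor.

A \emph{$\cK$-space} is a simplicial functor $\cK\to\cS$. The category $\cS^{\cK}$ is closed symmetric monoidal under $X\bx Y=\sqcup_!(X\times Y)$, where $\sqcup_!\colon\cS^{\cK\times\cK}\to\cS^{\cK}$ is enriched left Kan extension. The representable objects $F_k=\cK(k,-)$ satisfy $F_k\bx F_l\cong F_{k\sqcup l}$, and the unit is $\bld 1=F_0$.

We call a simplicial functor \emph{cocontinuous} if it preserves colimits and tensors. A simplicial transformation between cocontinuous functors on $\cS^{\cK}$ is invertible as soon as it is so on the $F_k$. A functor $j$ of index categories gives cocontinuous adjoint functors $j_!\dashv j^*$, with $j_!$ monoidal and $j^*$ lax symmetric monoidal. Whether $j^*$ is monoidal can thus be tested on representables.

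\subsection{Level model structures}
The level equivalences of $\cK$-spaces belong to two combinatorial simplicial model structures, the projective and the injective one \cite[A.3.3.2]{HTT}. The projective structure is symmetric monoidal with cofibrant unit. The cofibrations of the injective structure are the monomorphisms.

\begin{definition}
An index category is \emph{flat} if $\sqcup_!$ preserves monomorphisms and level equivalences. A $\cK$-space $P$ is \emph{positive} if $\Sigma_n$ acts levelwise freely on $P^{\bx n}\bx *$ for all $n$, where $*$ is the terminal $\cK$-space.
\end{definition}

If $\cK$ is flat, then the injective structure is symmetric monoidal. Indeed, a pushout-product is obtained by applying $\sqcup_!$ to a levelwise pushout-product of simplicial sets. If $P$ is positive, then $\Sigma_n$ acts freely on $P^{\bx n}\bx Z$ for every $Z$ with a $\Sigma_n$-action, as one sees by mapping $Z$ to $*$. For an ordinary category $\cK$, positivity of $F_k$ says that $\Sigma_n$ acts freely on the components of the categories $(k^{\sqcup n}\sqcup-\downarrow l)$. This is the condition of \cite[Definition~5.3]{SS}.

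We work in two settings at once. In the \emph{projective setting}, index categories are arbitrary and cofibration means projective cofibration. In the \emph{flat setting}, we construct flat index categories and cofibration means monomorphism.

\subsection{Underlying $\infty$-categories}
Let $\cM$ be a simplicial symmetric monoidal model category with cofibrant unit. We write $\cM_\infty$ for the symmetric monoidal $\infty$-category obtained from the coherent nerve of $\cM^c$ by inverting the weak equivalences. Here and for operads, we apply $\mathrm{Sing}|-|$ to mapping spaces before taking nerves. Localizing the underlying ordinary category of $\cM^c$ gives the same result; see \cite{DK} and \cite[\S4.1.7]{HA}.

We put $\cP(\cK)=(\cS^{\cK})_\infty$, using the level equivalences. This is the $\infty$-category of functors from $N\cK$ to spaces, and it is the free presentably symmetric monoidal $\infty$-category on $N\cK^{\op}$; see \cite[4.2.4.4]{HTT} and \cite[\S4.8.1]{HA}. In particular, $\cP$ takes filtered unions of index categories to colimits in $\CAlg(\PrL)$. By a \emph{morphism} $L\colon\cP(\cK)\to\cC$ we mean one in $\CAlg(\PrL)$. A map of $\cK$-spaces is an \emph{$L$-equivalence} if $L$ inverts it. Filtered colimits of $\cK$-spaces are homotopy colimits, so they preserve $L$-equivalences.

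\subsection{Coalgebras}\label{subs:coalgebras}
Operads are small, colored, and simplicial. A $Q$-coalgebra is a $Q$-algebra in the opposite category. The envelope $\cK_Q$ is the index category whose objects are finite sequences $\bld n$ of colors, with
\[
\cK_Q(\bld n,\bld m)=\coprod_{f}\ \prod_{i}Q(\bld n|_{f^{-1}(i)};m_i).
\]
Here $f$ runs through the maps from the positions of $\bld n$ to those of $\bld m$. For the trivial operad $\cK_Q$ consists of finite sets and bijections. For $\Com$ it consists of all maps of finite sets, and for $\As$ of maps with linearly ordered fibers. We call $Q$ \emph{flat} if $\cK_Q$ is.

A $Q$-coalgebra $X$ amounts to a monoidal functor $\bld n\mapsto X^{\bx\bld n}$ on $\cK_Q^{\op}$. The Yoneda embedding defines a $Q$-coalgebra $U$ in $\cS^{\cK_Q}$, which is universal in two senses. First, evaluation at $U$ identifies the category of cocontinuous monoidal functors out of $\cS^{\cK_Q}$ with the category of strict $Q$-coalgebras in the target. Second, it identifies morphisms $\cP(\cK_Q)\to\cC$ with objects of $\Coalg_Q(\cC)$, by the universal property of envelopes \cite[2.2.4.9]{HA}.

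Colimits of coalgebras, strict or coherent, are created by the forgetful functor. The $\infty$-category $\Coalg_Q(\cC)$ is presentable \cite[Proposition~2.8]{Per2}. We write $\Coalg_Q^c(\cK)$ for the category of $Q$-coalgebras in $\cS^{\cK}$ whose underlying objects are cofibrant.

\begin{lemma}\label{lem:generators}
The category $\Coalg_Q(\cS^{\cK})$ is locally presentable. For each regular cardinal $\kappa$ there is a set $\cG_Q(\cK)$ of objects of $\Coalg^c_Q(\cK)$ such that every object of $\Coalg^c_Q(\cK)$ is a $\kappa$-filtered colimit of members of $\cG_Q(\cK)$.
\end{lemma}
\begin{proof}
The category of coalgebras is built from $\cS^{\cK}$ by products, inserters, and equifiers of accessible functors. It is therefore accessible \cite[2.72, 2.76]{AR}, and it is cocomplete.

Choose an accessible cofibrant replacement functor, with natural acyclic fibration $Z^c\to Z$. An object $Z$ is cofibrant if and only if this map has a section. Coalgebras with a chosen section for each color again form an accessible category, with accessible forgetful functor. Choose $\lambda\geq\kappa$ such that this category is $\lambda$-accessible and the forgetful functor preserves $\lambda$-filtered colimits. The images of the $\lambda$-presentable objects give the required set.
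\end{proof}

\subsection{A recognition principle}
Let $\cD$ be a category of cofibrant objects in the sense of K.~Brown, and let $\cE$ be a presentable $\infty$-category. A functor $F\colon\cD\to\cE$ is \emph{exact} if it inverts weak equivalences and preserves the initial object and pushouts along cofibrations. We use Cisinski's approximation theorem \cite[\S\S7.5--7.6]{Cis} in the following form. Suppose that $F$ is exact, that it inverts only the weak equivalences, and that every map $FX\to e$ is equivalent under $FX$ to the image of a map $X\to X'$. Then $\cD[W^{-1}]\to\cE$ is an equivalence.

Call a set $I$ of maps in $\cE$ \emph{detecting} if only equivalences have the right lifting property with respect to $I$. The maps $\partial\Delta^n\otimes g\to\Delta^n\otimes g$, with $g$ in a set of generators, form such a set.

\begin{lemma}\label{lem:recognition}
Let $F\colon\cD\to\cE$ be exact and invert only the weak equivalences. Assume that transfinite compositions of cofibrations exist, are cofibrations, and are preserved by $F$. Let $I$ be a detecting set and assume:
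\begin{itemize}
\item[$(*)$] for every $X$ in $\cD$, every $u\to v$ in $I$, and every map $u\to FX$, there is a map $X\to X'$ with $FX'\simeq FX\amalg_u v$ under $FX$.
\end{itemize}
Then $\cD[W^{-1}]\to\cE$ is an equivalence.
\end{lemma}
\begin{proof}
After factoring it, we may take the map in $(*)$ to be a cofibration. By the small object argument \cite[1.4.7]{DAGX}, any map $FX\to e$ is a transfinite composition of cobase changes of maps in $I$. We lift this sequence to a sequence of cofibrations in $\cD$, using $(*)$ at successor ordinals and colimits at limit ordinals. The approximation theorem now applies.
\end{proof}

\section{Comonoids and bimonoids}\label{sec:main}
The following general statement is proved in Section~\ref{sec:saturation}. Its projective case contains Theorem~\ref{thm:operads}.

\begin{theorem}\label{thm:general}
Let $\cQ$ be a set of operads. Work in the projective setting or, if all members of $\cQ$ are flat, in the flat setting. There is an index category $\cK$, flat in the flat setting, and a morphism $L\colon\cP(\cK)\to\cC$ such that:
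\begin{enumerate}[(i)]
\item The cofibrations and the $L$-equivalences define a left proper combinatorial simplicial symmetric monoidal model structure on $\cS^{\cK}$, which presents $\cC$ by means of $L$.
\item For each $Q$ in $\cQ$, the functor $\Coalg^c_Q(\cK)[W^{-1}]\to\Coalg_Q(\cC)$ is an equivalence.
\item There is a positive comonoid $P$ in $\cS^{\cK}$ whose counit is an $L$-equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:comonoids}]
The operads $\As$ and $\Com$ are flat by Proposition~\ref{prop:flat-operads}. We apply Theorem~\ref{thm:general} to them in the flat setting. This gives (i) and, as all objects are cofibrant, the equivalences in (iii). These are symmetric monoidal because they are induced by the symmetric monoidal functor $\cS^{\cK}\to\cC$.

For (ii), the forgetful functors are left adjoints between locally presentable categories. By \cite[Theorem~2.23]{BHKKRS}, the required combinatorial model structure exists provided that every map $p\colon X\to Y$ with the right lifting property against all cofibrations is a weak equivalence. Lifting against $\emptyset\to Y$ gives a section $s$ of $p$. The diagonal of $\Delta^1$ makes $X\times\Delta^1$ a coalgebra, and lifting against $X\amalg X\to X\times\Delta^1$ gives a homotopy from $sp$ to the identity. So $p$ is a weak equivalence.

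The product $\bx$ of coalgebras preserves colimits in each variable, and so it is closed by the adjoint functor theorem. The pushout-product axiom is inherited from $\cS^{\cK}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bimonoids}]
Let $\cN$ be one of $\cS^{\cK}$, $\Coalg(\cS^{\cK})$, and $\CCoalg(\cS^{\cK})$. It is a combinatorial monoidal model category with all objects cofibrant. For any such category, $\Alg(\cN)$ has a transferred combinatorial model structure presenting $\Alg(\cN_\infty)$ \cite[4.1.8.3, 4.1.8.4]{HA}. Together with Theorem~\ref{thm:comonoids}, this proves three of the five cases.

For the other two we apply Proposition~\ref{prop:commutative} to $\cS^{\cK}$ and $\Coalg(\cS^{\cK})$, with $P$ as in Theorem~\ref{thm:general}(iii). Both categories are simplicial by means of the monoidal left Quillen functor $K\mapsto\bld 1\times K$, and $P\to\bld 1$ is a map of comonoids. The hypotheses can be checked on underlying $\cK$-spaces. Hypothesis (a) was noted in Section~\ref{sec:prelim}. Hypothesis (b) holds because passage to orbits preserves injections, and (c) holds because $P$ is positive.
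\end{proof}

\begin{remark}\label{rem:bicommutative}
Consider any symmetric monoidal functor from an ordinary category $\cM$ to the cartesian $\infty$-category of spaces. The tensor product is the categorical product in $\CCoalg(\cM)$. An object of $\CAlg(\CCoalg(\cM))$ therefore yields a product preserving functor from the ordinary algebraic theory of commutative monoids to spaces. By \cite{Bad} this functor comes from a simplicial commutative monoid. If it is grouplike, it is a product of Eilenberg--Mac~Lane spaces. So the bicommutative bialgebra $Q(S^0)$ is not represented in $\cM$.
\end{remark}

\section{Flat index categories}\label{sec:flat}
\begin{lemma}\label{lem:flat}
\begin{enumerate}[(i)]
\item A product of two flat index categories is flat.
\item Let $r_i\colon\cK_i\to\cK$ be functors that are jointly surjective on objects. If each $\cK_i$ is flat and each $r_i^*$ is monoidal, then $\cK$ is flat.
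\end{enumerate}
\end{lemma}
\begin{proof}
For (i), compute the Kan extension one factor at a time. For (ii), consider the natural map $\sqcup_!(r_i\times r_i)^*\to r_i^*\sqcup_!$ of cocontinuous functors. On representables it is the structure map of $r_i^*$, so it is invertible. The functors $r_i^*$ jointly detect monomorphisms and level equivalences.
\end{proof}

\begin{proposition}\label{prop:flat-operads}
The trivial operad, $\Com$, and $\As$ are flat.
\end{proposition}
\begin{proof}
The value of $\sqcup_!G$ at $\bld m$ is a colimit over $(\sqcup\downarrow\bld m)$. For the trivial operad each component of this category has a terminal object, so the colimit is a coproduct of values of $G$. For $\Com$ the fold map is terminal, and the colimit is $G(\bld m,\bld m)$.

For $\As$ the comma category is equivalent to $\cW^m$, with one factor for each fiber. Here $\cW$ is the category of finite linearly ordered sets with elements labeled $a$ or $b$, and maps preserving the order and the labels. Let $\Delta_+$ be the category of finite ordered sets. Separating the two labels gives a functor $\cW\to\Delta_+\times\Delta_+$, and our diagram factors through $(\Delta_+\times\Delta_+)^m$. We now apply Proposition~\ref{prop:shuffles} in each of the $m$ factors.
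\end{proof}

\begin{example}\label{ex:positive}
The universal comonoid $U$ in $\cS^{\cK_{\As}}$ is positive. Indeed, the empty set is initial in $\cK_{\As}$, so $*=\bld 1$ and $U^{\bx n}\bx *=\cK_{\As}(\bld n,-)$. A permutation that preserves a map and the orderings of its fibers is the identity.
\end{example}

\section{Adjoining a coalgebra}\label{sec:adjoining}
Fix an index category $\cK$, an operad $Q$, and an object $X$ of $\Coalg_Q^c(\cK)$. In the flat setting we assume that $\cK$ and $Q$ are flat. We shall enlarge $\cK$ so as to obtain a universal map of $Q$-coalgebras out of $X$.

\subsection{The construction}
By left Kan extension we regard both $X$ and $U$ as coalgebras in $\cS^{\cK\times\cK_Q}$. Cocontinuous monoidal endofunctors of this category under $\cS^{\cK}$ correspond to $Q$-coalgebras in it, and their monoidal transformations under $\cS^{\cK}$ correspond to maps of coalgebras. Let $T$ be the endofunctor with
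\[
T(U)=X\amalg U .
\]
The inclusion $U\to X\amalg U$ and the fold map $X\amalg X\amalg U\to X\amalg U$ make $T$ a monad whose unit and multiplication are monoidal. Its Kleisli category is therefore symmetric monoidal.

Let $\cK'$ be the opposite of the part of the Kleisli category spanned by the representables. Thus $\cK'$ is an index category with the same objects as $\cK\times\cK_Q$ and with
\[
\cK'(x,y)=\Map(F_y,TF_x)=(TF_x)(y).
\]
There is a functor $r\colon\cK\times\cK_Q\to\cK'$ which is the identity on objects. We define $j\colon\cK\to\cK'$ by $j(k)=r(k,\emptyset)$ and call $j$ an \emph{elementary extension}.

By construction $r^*r_!\cong T$. On representables the structure maps of $r^*$ are those of $T$, so $r^*$ is monoidal. Put $Y=r_!U$. The inclusion $X\to TU=r^*Y$ is adjoint to a map of $Q$-coalgebras
\[
\xi\colon j_!X\to Y .
\]

For $\bld m$ in $\cK_Q$, the functor $Z\mapsto j_!Z\bx Y^{\bx\bld m}$ has the right adjoint $E_{\bld m}$ given by $E_{\bld m}(V)=V(-,\bld m)$. This functor is cocontinuous and preserves level equivalences, and $E_\emptyset=j^*$. Consider the $\cK$-space
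\[
H(\bld n,\bld m)=\coprod_{S\subseteq\bld n}X^{\bx S}\times\cK_Q(\bld n\smallsetminus S,\bld m),
\]
where $S$ runs through the sets of positions of $\bld n$. There is an evaluation map
\begin{equation}\label{eq:evaluation}
j_!H(\bld n,\bld m)\bx Y^{\bx\bld m}\to Y^{\bx\bld n}.
\end{equation}
On the summand indexed by $S$, it is the product of $\xi^{\bx S}$ with the coaction map $\cK_Q(\bld n\smallsetminus S,\bld m)\times Y^{\bx\bld m}\to Y^{\bx(\bld n\smallsetminus S)}$.

\begin{lemma}\label{lem:formula}
For $Z$ in $\cS^{\cK}$ and $V$ in $\cS^{\cK'}$, the natural maps
\[
Z\bx H(\bld n,\bld m)\to E_{\bld m}(j_!Z\bx Y^{\bx\bld n})
\quad\text{and}\quad
Z\bx E_{\bld m}V\to E_{\bld m}(j_!Z\bx V)
\]
are isomorphisms. The first is induced by \eqref{eq:evaluation}.
\end{lemma}
\begin{proof}
Since $r^*$ is monoidal, we have
\[
r^*(j_!Z\bx Y^{\bx\bld n})\cong Z\bx(X\amalg U)^{\bx\bld n}
\cong\coprod_{S\subseteq\bld n}Z\bx X^{\bx S}\bx U^{\bx(\bld n\smallsetminus S)}.
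\]
Evaluation at $(-,\bld m)$ gives $Z\bx H(\bld n,\bld m)$. The counit $r_!r^*Y\to Y$ is $(\xi,\mathrm{id})\colon j_!X\amalg Y\to Y$, so this isomorphism is the one induced by \eqref{eq:evaluation}. It follows that the second map is invertible for the representables $V=j_!F_k\bx Y^{\bx\bld n}$, and hence for all $V$.
\end{proof}

\begin{lemma}\label{lem:elementary}
The functor $j$ has the following properties.
\begin{enumerate}[(i)]
\item It is fully faithful, and $j^*$ is monoidal and preserves cofibrant objects.
\item The functor $j_!$ is left Quillen and preserves positive objects.
\item In the flat setting, the codomain of $j$ is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\cK_Q(\bld n,\emptyset)$ is a point if $\bld n=\emptyset$ and is empty otherwise. Lemma~\ref{lem:formula} therefore gives $j^*F_{(k,\bld n)}\cong F_k\bx X^{\bx\bld n}$, compatibly with products. So $j$ is fully faithful and $j^*$ is monoidal. Moreover $j^*$ is cocontinuous and takes representables to cofibrant objects. This proves (i), the last claim being automatic in the flat setting.

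In the projective setting every $j_!$ is left Quillen. In the flat setting we use the formula $E_{\bld m}j_!Z\cong Z\times\cK_Q(\emptyset,\bld m)$. If $P$ is positive, then $\Sigma_n$ acts freely on
\[
E_{\bld m}((j_!P)^{\bx n}\bx *)\cong P^{\bx n}\bx *
\]
for each $\bld m$, so $j_!P$ is positive. Part (iii) follows by applying Lemma~\ref{lem:flat} to $r$.
\end{proof}

\subsection{The homotopical universal property}
The next result is the step in which coherent data are made strict.

\begin{proposition}\label{prop:universal}
Let $L\colon\cP(\cK)\to\cC$ be a morphism and let $f\colon LX\to c$ be a map in $\Coalg_Q(\cC)$. Then $L$ extends along $j_!$ to a morphism $L'\colon\cP(\cK')\to\cC$ such that $L'\xi$ is equivalent to $f$ under $LX$.
\end{proposition}
\begin{proof}
We begin with the universal case $\cK_u=\cK_Q$, $X=U$, which we always treat in the projective setting. Let $Q'$ be the operad whose colors are pairs $(q,e)$, with $q$ a color of $Q$ and $e\in\{0,1\}$. Its operations with inputs $(q_i,e_i)$ and output $(q,e)$ are those of $Q$ if $e\leq e_i$ for all $i$, and there are none otherwise. Coalgebras over $Q'$ are maps of $Q$-coalgebras, both strictly and coherently \cite[2.4.3.18]{HA}. By Lemma~\ref{lem:formula},
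\[
\cK_u'((\bld k,\bld n),(\bld l,\bld m))=
\coprod_{S\subseteq\bld n}\cK_Q(\bld k\sqcup S,\bld l)\times\cK_Q(\bld n\smallsetminus S,\bld m).
\]
Hence $\xi$ induces an equivalence $\cK_{Q'}\to\cK'_u$. Thus morphisms $\cP(\cK'_u)\to\cC$ classify maps of $Q$-coalgebras, and restriction to $\cP(\cK_u)$ records the domain.

In the general case, $X$ and $\xi$ are classified by monoidal left Quillen functors. These give a square in $\CAlg(\PrL)$,
\[
\xymatrix@-.5pc{
\cP(\cK_u)\ar[r]\ar[d]_{\varphi}&\cP(\cK_u')\ar[d]^{\varphi'}\\
\cP(\cK)\ar[r]&\cP(\cK').}
\]
It suffices to show that this square is a pushout. In other words, we must show that the functor
\[
\Phi\colon\cF=\cP(\cK)\otimes_{\cP(\cK_u)}\cP(\cK'_u)\to\cP(\cK')
\]
is an equivalence.

Mark the objects of the universal case by a subscript $u$. The functor $-\otimes Y_u^{\otimes\bld m}\colon\cP(\cK_u)\to\cP(\cK_u')$ has the right adjoint $E_{\bld m}$. This preserves colimits and satisfies the projection formula, by Lemma~\ref{lem:formula}. We therefore have an adjunction of $\cP(\cK_u)$-modules in $\PrL$; in the language of \cite{BMS}, the object $Y_u^{\otimes\bld m}$ is atomic. Base change preserves such adjunctions. Writing $\bar Y$ for the image of $Y_u$ in $\cF$, we find that
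\[
-\otimes\bar Y^{\otimes\bld m}\colon\cP(\cK)\to\cF
\]
has a colimit preserving $\cP(\cK)$-linear right adjoint $\bar E_{\bld m}$. Furthermore,
\[
\bar E_{\bld m}(Z\otimes\bar Y^{\otimes\bld n})\simeq Z\otimes\varphi H_u(\bld n,\bld m)\simeq Z\otimes H(\bld n,\bld m),
\]
with counit induced by the universal instance of \eqref{eq:evaluation}.

The map \eqref{eq:evaluation} is defined in terms of $\xi$ and the coaction, so $\varphi'$ takes its universal instance to the instance for $X$. By Lemma~\ref{lem:formula}, the canonical map $\bar E_{\bld m}\to E_{\bld m}\Phi$ is thus an equivalence on the objects $Z\otimes\bar Y^{\otimes\bld n}$. These generate $\cF$ under colimits, so it is an equivalence on all objects.

By adjunction, $\Phi$ is an equivalence on mapping spaces out of the objects $Z\otimes\bar Y^{\otimes\bld m}$. Using again that these generate $\cF$, we see that $\Phi$ is fully faithful. Its image is closed under colimits and contains the representables, so $\Phi$ is an equivalence.
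\end{proof}

\subsection{Transfinite extensions}
An \emph{extension} is a transfinite composition of elementary extensions, with unions taken at limit ordinals.

\begin{lemma}\label{lem:extension}
Every extension has the properties in Lemma~\ref{lem:elementary}.
\end{lemma}
\begin{proof}
We use induction on the length. The properties are stable under composition, so consider a union $\cK_\lambda=\bigcup_{\alpha<\lambda}\cK_\alpha$ with inclusions $j_\alpha\colon\cK_\alpha\to\cK_\lambda$. These are fully faithful. Any two objects of $\cK_\lambda$ lie in some $\cK_\beta$ with $\alpha\leq\beta<\lambda$, and $j_\beta^*$ takes their representables to representables. Since (i) is tested on representables, it holds for $j_\alpha$ by induction. Lemma~\ref{lem:flat}(ii) then gives (iii).

The functors $j_\beta^*$ are monoidal and preserve terminal objects. They jointly detect monomorphisms, level equivalences, and free actions. Since $j_\beta^*j_{\alpha!}$ is left Kan extension along $\cK_\alpha\to\cK_\beta$, part (ii) follows by induction as well.
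\end{proof}

\section{Rectification of coalgebras}\label{sec:saturation}
We now prove Theorem~\ref{thm:general}. We may assume that $\cQ$ contains the trivial operad. For each $Q$ in $\cQ$, choose a detecting set $I_Q$ in $\Coalg_Q(\cC)$. Choose an infinite regular cardinal $\kappa$ such that the domains of all these maps are $\kappa$-compact.

Let $L\colon\cP(\cK)\to\cC$ be any morphism. With the underlying cofibrations and $L$-equivalences, $\Coalg_Q^c(\cK)$ is a category of cofibrant objects. Indeed, pushouts are formed in $\cS^{\cK}$, and factorizations are given by mapping cylinders formed with the coalgebras $X\times\Delta^1$. The functor
\begin{equation}\label{eq:L}
L\colon\Coalg_Q^c(\cK)\to\Coalg_Q(\cC)
\end{equation}
is exact and inverts only the weak equivalences. It also preserves those filtered colimits of coalgebras that lie in $\Coalg_Q^c(\cK)$. All these statements are checked on underlying objects. So among the hypotheses of Lemma~\ref{lem:recognition}, only $(*)$ remains to be arranged.

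\begin{proposition}\label{prop:saturation}
Let $L_0\colon\cP(\cK_0)\to\cC$ be a morphism, with $\cK_0$ flat in the flat setting. There is an extension $\cK_0\to\cK$ and a morphism $L\colon\cP(\cK)\to\cC$ extending $L_0$ such that \eqref{eq:L} satisfies $(*)$ with respect to $I_Q$, for every $Q$ in $\cQ$.
\end{proposition}
\begin{proof}
We construct extensions $\cK_\alpha$ and compatible morphisms $L_\alpha$ for $\alpha\leq\kappa$. At limit ordinals we take unions, which $\cP$ carries to colimits.

Suppose that $(\cK_\alpha,L_\alpha)$ is given. A \emph{problem} consists of an operad $Q$ in $\cQ$, a coalgebra $X_0$ in the set $\cG_Q(\cK_\alpha)$ of Lemma~\ref{lem:generators}, a map $u\to v$ in $I_Q$, and a homotopy class of maps $u\to L_\alpha X_0$. The problems form a set. We well-order it and treat the problems in turn, again taking unions at limit stages. To treat a problem, we push $X_0$ forward to the current index category and form the associated elementary extension. By Proposition~\ref{prop:universal}, the current morphism to $\cC$ extends so as to take $\xi$ to
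\[
L_\alpha X_0\to L_\alpha X_0\amalg_u v .
\]
The outcome of this process is $(\cK_{\alpha+1},L_{\alpha+1})$.

Put $(\cK,L)=(\cK_\kappa,L_\kappa)$, and let $j_\alpha\colon\cK_\alpha\to\cK$ be the inclusions. Consider $X$ in $\Coalg^c_Q(\cK)$, a map $u\to v$ in $I_Q$, and a map $u\to LX$. By Lemma~\ref{lem:extension}, the objects $j_{\alpha!}j_\alpha^*X$ form a $\kappa$-sequence in $\Coalg_Q^c(\cK)$. Its colimit is $X$, because $j_{\alpha!}j_\alpha^*X\to X$ is an isomorphism at the objects of $\cK_\alpha$. Since $u$ is $\kappa$-compact, the map $u\to LX$ factors through $Lj_{\alpha!}j_\alpha^*X\simeq L_\alpha j_\alpha^*X$ for some $\alpha<\kappa$. For the same reason it factors further through $L_\alpha X_0$, for some map $X_0\to j_\alpha^*X$ with $X_0$ in $\cG_Q(\cK_\alpha)$.

This is one of the problems treated at stage $\alpha$. Hence there is a map $j_{\alpha!}X_0\to Y$ in $\Coalg_Q^c(\cK)$ with $LY\simeq L_\alpha X_0\amalg_u v$ under $L_\alpha X_0$. Replacing $Y$ by a mapping cylinder, we may assume that this map is a cofibration. Its cobase change $X\to X'$ along $j_{\alpha!}X_0\to X$ satisfies $LX'\simeq LX\amalg_u v$ under $LX$.
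\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\cK_0=\cK_{\As}$, let $L_0$ classify the unit coalgebra of $\cC$, and take $(\cK,L)$ from Proposition~\ref{prop:saturation}. Lemma~\ref{lem:recognition} gives (ii). The image $P$ of the universal comonoid is positive by Example~\ref{ex:positive} and Lemma~\ref{lem:extension}. Its counit is an $L$-equivalence by the choice of $L_0$. This proves (iii).

The maps inverted by $L$ form a strongly saturated class generated by a set \cite[5.5.4.16]{HTT}. The level model structure therefore has a left Bousfield localization whose weak equivalences are the $L$-equivalences. It is left proper, combinatorial, and simplicial \cite[\S A.3.7]{HTT}.

If $Z$ is cofibrant, then $Z\bx-$ is left Quillen for the level structure, and its derived functor preserves $L$-equivalences because $L$ is monoidal. So $Z\bx-$ is also left Quillen for the localized structure. The generating cofibrations have cofibrant domains, and the pushout-product axiom follows by two out of three. Finally, $L$ induces a symmetric monoidal functor from the localization to $\cC$. It is an equivalence by (ii) for the trivial operad.
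\end{proof}

\section{Positive objects and commutative monoids}\label{sec:commutative}
It remains to prove the result on commutative monoids used in Section~\ref{sec:main}. As with the positive model structures of \cite{SS}, we only attach cells on whose powers the symmetric groups act freely.

\begin{proposition}\label{prop:commutative}
Let $(\cN,\bx,\bld 1)$ be a combinatorial simplicial symmetric monoidal model category with all objects cofibrant, and let $\varepsilon\colon P\to\bld 1$ be a weak equivalence. Assume that
\begin{enumerate}[(a)]
\item weak equivalences are closed under filtered colimits,
\item a $\Sigma_n$-equivariant map which is a cofibration in $\cN$ induces a cofibration on orbits, and
\item the map $((P\bx Z)^{\bx n})_{h\Sigma_n}\to(P\bx Z)^{\bx n}/\Sigma_n$ is a weak equivalence for all $Z$ and $n$.
\end{enumerate}
Then $\CAlg(\cN)$ has a combinatorial model structure with weak equivalences created in $\cN$, and it presents $\CAlg(\cN_\infty)$.
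\end{proposition}
\begin{proof}
Let $\mathbb FZ$ be the free commutative monoid on $P\bx Z$. The right adjoint of $\mathbb F$ is $\Hom(P,-)$. As generating cofibrations we take the maps $\mathbb Fi$, for $i$ a generating cofibration of $\cN$.

By \cite[Proposition~A.16 and Example~A.11]{SS}, a cobase change $A\to A'$ of $\mathbb Fi$ is a sequential composition of cobase changes of the $A$-module maps
\begin{equation}\label{eq:layers}
A\bx\bigl((P\bx i)^{\Box n}/\Sigma_n\bigr),\qquad n\geq1,
\end{equation}
where $\Box$ denotes the pushout-product. By (b), the maps $(P\bx i)^{\Box n}/\Sigma_n$ are cofibrations.

To obtain the model structure we use Smith's theorem in the form \cite[A.2.6.13]{HTT}, which has three hypotheses. First, the weak equivalences must form a perfect class. This follows from (a), since $\cN$ is combinatorial and the forgetful functor preserves filtered colimits. Second, weak equivalences must be stable under pushout along cobase changes of the $\mathbb Fi$. This follows from \eqref{eq:layers} and the gluing lemma, since $\bx$ preserves all weak equivalences.

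Third, a map $f\colon A\to B$ must be a weak equivalence whenever $\Hom(P,f)$ is an acyclic fibration. For such an $f$, the map $\varepsilon\bx B$ lifts to a map $s\colon P\bx B\to A$. The maps $s\circ(P\bx f)$ and $\varepsilon\bx A$ have the same composite with $f$, so they are homotopic. Thus $s$ has a left and a right inverse in the homotopy category. It follows that $s$, and hence $f$, is a weak equivalence.

We now apply Lemma~\ref{lem:recognition} to the comparison functor $F$ from cofibrant commutative monoids to $\CAlg(\cN_\infty)$. It preserves the initial object and inverts exactly the weak equivalences. By \eqref{eq:layers}, a cofibration $B\to B'$ is a cofibration of $B$-modules, and in particular a cofibration in $\cN$. Hence $F$ preserves transfinite compositions of cofibrations.

For a map $B\to A$ and a cofibrant $B$-module $N$, the object $A\bx_BN$ computes the relative tensor product in $\cN_\infty$. Indeed, this holds for free modules $B\bx Z$, and both constructions take cell attachments and their transfinite compositions to colimits in $\cN_\infty$. Pushouts of commutative algebras are relative tensor products, so taking $N=B'$ shows that $F$ is exact. By (c), $F\mathbb FZ$ is the free $E_\infty$ algebra on $P\bx Z$. In particular $\mathbb F$ preserves weak equivalences and is left Quillen.

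Applying the free $E_\infty$ algebra functor to a detecting set of $\cN_\infty$ gives a detecting set of $\CAlg(\cN_\infty)$. To verify $(*)$ for it, consider a cofibrant commutative monoid $A$ and a span $v\leftarrow u\to A$ in $\cN_\infty$. After an acyclic cofibration we may assume that $A$ is fibrant in $\CAlg(\cN)$. Choose an acyclic cofibration $A\to\hat A$ in $\cN$ with $\hat A$ fibrant. Since $\Hom(P,A)$ is fibrant, $\varepsilon\bx A$ extends to a weak equivalence $P\bx\hat A\to A$. Represent the given span by $Z'\leftarrow Z\to\hat A$, with $Z\to Z'$ a cofibration. The composite $P\bx Z\to P\bx\hat A\to A$ determines a map $\mathbb FZ\to A$, and $A\to A\bx_{\mathbb FZ}\mathbb FZ'$ is the map required by $(*)$.
\end{proof}

\appendix
\section{Analysis of shuffles}\label{app:shuffles}
We keep the notation $\cW\to\Delta_+\times\Delta_+$ from the proof of Proposition~\ref{prop:flat-operads}. The category $\cW$ is connected, but it is not filtered. In place of a terminal object we use a filtration, together with an intersection condition like the flatness criterion in \cite[Proposition~3.11]{SS}.

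\begin{proposition}\label{prop:shuffles}
The functor that takes $G\colon\Delta_+\times\Delta_+\to\cS$ to the colimit of its restriction to $\cW$ preserves monomorphisms, and it takes level equivalences to weak equivalences.
\end{proposition}
\begin{proof}
Let $\Sh(k,l)$ be the set of words with $k$ letters $a$ and $l$ letters $b$. Repeating and deleting letters makes $\Sh$ a presheaf on $\Delta_+\times\Delta_+$ whose category of elements is equivalent to $\cW$. The colimit in question is thus the coend $\Sh\otimes G$.

For $p\geq1$ put $\bld p=\{1,\dots,p\}$, and let $R_p$ be the presheaf represented by $(\bld p,\bld p)$. Recording the sizes of fibers identifies the elements of $R_p$ with sequences $(i_1,j_1,\dots,i_p,j_p)$ of nonnegative integers. The word $(ab)^p$ defines a map $R_p\to\Sh$, which takes such a sequence to
\[
a^{i_1}b^{j_1}\cdots a^{i_p}b^{j_p}.
\]
Let $\Sh_p$ be its image. These images exhaust $\Sh$, and $\Sh_1\cong R_1$.

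For $p\geq2$, let $\Lambda_p\subseteq R_p$ consist of the sequences in which some entry other than $i_1$ and $j_p$ is zero. Such a sequence maps to $\Sh_{p-1}$, since two blocks of the word merge. Any other sequence gives a word in which $ba$ occurs exactly $p-1$ times. This word is not in $\Sh_{p-1}$, and it determines the sequence. Hence $\Sh_p=\Sh_{p-1}\amalg_{\Lambda_p}R_p$, and we obtain a pushout
\begin{equation}\label{eq:pushout}
\Sh_p\otimes G=(\Sh_{p-1}\otimes G)\amalg_{\Lambda_p\otimes G}G(\bld p,\bld p).
\end{equation}

Consider the cube of pairs $(A,B)$ of subsets of $\bld p$ with $1\in A$ and $p\in B$. The presheaf $\Lambda_p$ is the colimit of the presheaves represented by the pairs $(A,B)\neq(\bld p,\bld p)$. So $\Lambda_p\otimes G$ is the colimit of the corresponding spaces $G(A,B)$. Define order preserving idempotents of $\bld p$ by
\[
e_A(i)=\max\{x\in A: x\leq i\},\qquad e^B(i)=\min\{x\in B: x\geq i\}.
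\]
They show that $G(A,B)\to G(\bld p,\bld p)$ is injective, and that its image is the set of fixed points of $G(e_A,e^B)$. Moreover,
\[
(e_Ae_{A'})^p=e_{A\cap A'}\qquad\text{and}\qquad (e^Be^{B'})^p=e^{B\cap B'}.
\]
Therefore the images of $G(A,B)$ and $G(A',B')$ meet in the image of $G(A\cap A',B\cap B')$.

Every simplex of $G(\bld p,\bld p)$ thus comes from a least pair $(A,B)$. It follows that the colimit over any downward closed set of pairs is the union of the images. In particular, the cube is Reedy cofibrant. So $\Lambda_p\otimes G$ is a homotopy colimit, and it injects into $G(\bld p,\bld p)$. By \eqref{eq:pushout} and the gluing lemma, each functor $\Sh_p\otimes-$ takes level equivalences to weak equivalences.

If $G\subseteq G'$, the description by fixed points gives
\[
G(\bld p,\bld p)\cap(\Lambda_p\otimes G')=\Lambda_p\otimes G.
\]
The simplices added to $\Sh_{p-1}\otimes G$ in \eqref{eq:pushout} therefore inject into those added to $\Sh_{p-1}\otimes G'$. By induction, each $\Sh_p\otimes-$ preserves monomorphisms. Both properties pass to the colimit over $p$.
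\end{proof}

\end{document}
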